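\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hy}{\hat y}

\begin{document}

\title{Chromatic Clustering with Arbitrarily Many Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Chromatic clustering asks for $k$ clusters of colored points such that no cluster contains a color twice. The known approximation algorithms for chromatic $k$-means ($k$-CMeans) and chromatic $k$-medians ($k$-CMedians) take time exponential in $k$. We give deterministic algorithms that run in polynomial time when $k$ is part of the input, in any metric space and hence in any dimension. Let $\Delta\le k$ be the largest number of points of one color. The ratios are $O(\log^2(\Delta+1))$ for $k$-CMeans and $O(\log(\Delta+1))$ for $k$-CMedians, with exactly $k$ centers and no violated constraint. They do not depend on $k$ or on the number of colors. In particular, both problems have constant approximations whenever the color classes have bounded size. Squared distances are handled by a standalone \emph{Relay Lemma}, which replaces a long move of one point by short moves of many. The algorithm extends to arbitrary per-color capacities.
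\end{abstract}

\section{Introduction}

Ding and Xu \cite{DX12} introduced the following problem. We are given color classes $G_1,\dots,G_n$, each of at most $k$ points. We must choose $k$ centers and send the points of each class to distinct centers. The objective is the sum of the squared distances ($k$-CMeans) or of the distances ($k$-CMedians). They treated $k$ as a constant, and gave a $(1+\epsilon)$-approximation for $k$-CMeans in $\mathbb R^{\dim}$ whose running time is near linear in the input size and exponential in $k$.

Ordinary $k$-means and $k$-medians, where each class is a single point, also have constant approximations in time polynomial in $k$. This paper asks how much of that survives the chromatic constraint.

\medskip
\noindent\textbf{Motivation:} A color class is a set of items known to be different from one another, such as the homologs in one cell \cite{DX12} or the objects detected in one image. In semi-supervised clustering the classes are called disjoint cannot-link sets \cite{WCRS,JGL}. There, $k$ counts all the kinds of items in the data, whereas
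\[
\Delta=\max_i|G_i|
\]
counts only those that are seen together. It is natural for $k$ to be large and $\Delta$ small; cannot-link pairs have $\Delta=2$.

\medskip
\noindent\textbf{Related works:} The first result of \cite{DX12} turns a $c$-approximation for $k$-means into a $(2ck^2+2k-1)$-approximation for $k$-CMeans, and already enumerates $k^k$ tuples. Later work gave Euclidean approximation schemes for both objectives \cite{DX15,BJK}, and ratios $3+\epsilon$ and $9+\epsilon$ in general metrics \cite{GJK,BFS}. All of these take time exponential in $k$, even for $\Delta=2$. Polynomial time constant approximations are known for the $k$-center objective (see \cite{JGL}) and in two special cases. If every class has exactly $k$ points, one can use the best class as the centers \cite{BCS}. If the points of each class coincide, $k$-CMedians is fault-tolerant $k$-medians \cite{HHL}. We know of no published polynomial time guarantee for the general problems.

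The closest techniques come from capacitated and fair clustering. Tree embeddings \cite{Bar,FRT} give ratio $O(\log k)$ for capacitated $k$-medians \cite{ABM}, and for fair $k$-medians in time exponential in the number of groups \cite{DMV}. For uniform capacities, Cheng, Mo and Ding \cite{CMD} obtain ratio $O(1+\log^z(1/\epsilon))$ for $z$-th powers of distances with $(1+\epsilon)k$ centers, by greedy deletion. With exactly $k$ centers, the losses of these methods grow with $k$. Moreover, a tree embedding can distort squared distances polynomially \cite{CLN}.

\subsection{Main Results and Techniques}

We treat the $z$-th power of the distance for any fixed integer $z\ge1$.

\begin{itemize}
\item \textbf{Approximation for arbitrary $k$.} We give a deterministic polynomial time $O(\log^z(\Delta+1))$-approximation (Theorem~\ref{thm:main}). The ratio is a constant for bounded $\Delta$, and is $O(\log^2k)$ for $k$-CMeans in the worst case. It is measured against the natural linear program, so it also bounds the integrality gap.

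\item \textbf{Extensions.} The same ratio holds if a cluster may take $u_i$ points of color $i$, now with $\Delta=\max_i\lceil|G_i|/u_i\rceil$. With $(1+\epsilon)k$ centers, the ratio is $O(\log^z(2/\epsilon))$ for every $\Delta$ (Theorem~\ref{thm:ext}).
\end{itemize}

Two observations drive the algorithm. First, a region that holds $\Delta+1$ fractional centers has a spare center for every color. So a hierarchical decomposition is charged only inside pieces of $O(\Delta)$ points, and this replaces $\log k$ by $\log\Delta$. Second, a point need not travel far to reach a spare center. It can take a nearby center and push that center's point onward. We therefore decompose the \emph{shortest path} metric of the lengths $d^z$. This pushing is cheap only if few paths share a center, and our hierarchy puts each center on paths of total volume $O(\log(\Delta+1))$.

Several ingredients are borrowed. The sparsification and the pairing of nearby centers follow \cite{CGTS,CL}. The region growing with telescoping volumes follows \cite{GVY,Bar,FRT}, and stopping at a local scale is in the spirit of local embeddings \cite{ABN}. Shifting along a tree is used for capacitated $k$-center in \cite{ABS}. The Relay Lemma is a discrete relative of Peyre's comparison of the Wasserstein distance with a negative Sobolev norm \cite{Pey}.

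We do not obtain a ratio independent of $\Delta$ with exactly $k$ centers. Whether one exists remains open. The case $\Delta=1$ excludes a ratio below $1+2/e$ for $k$-CMedians, under the complexity assumption of \cite{JMS}.

\section{Preliminaries}

Throughout, $\ell(a,b)=d(a,b)^z$, and the constants in $O(\cdot)$ depend only on $z$. We often use $(a_1+\dots+a_s)^z\le s^{z-1}(a_1^z+\dots+a_s^z)$.

\begin{definition}[Chromatic $(k,z)$-clustering]
The input consists of classes $G_1,\dots,G_n$ with $1\le|G_i|\le k$, a finite set $F$ of candidate centers, and a rational metric $d$ on these points. Different points may have distance zero. A solution chooses $k$ centers from $F$, repetitions being allowed as in \cite{DX12}, and assigns the points of each class to distinct centers. Its cost is the sum of $\ell(p,f)$ over all points $p$ and their centers $f$. The minimum cost is $\OPT$.
\end{definition}

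The cases $z=2$ and $z=1$ are $k$-CMeans and $k$-CMedians. If centers may lie anywhere in $\mathbb R^{\dim}$, we take the input points as $F$. Moving each optimal center to the nearest point of its cluster shows that this loses a factor of at most $2^z$. Rounding distances up to a fine grid makes them rational and preserves the triangle inequality.

A \emph{measure} is a nonnegative vector indexed by points, and $\mu(U)=\sum_{v\in U}\mu_v$. Let $T(\mu,\nu)$ be the least cost, under $\ell$, of transporting all of $\mu$ to a measure that is at most $\nu$. Put $W=T^{1/z}$. Composing transports and applying Minkowski's inequality gives
\begin{equation}\label{eq:tri}
W(\mu,\nu)\le W(\mu,\mu')+W(\mu',\nu).
\end{equation}
We view a class $G_i$ and a multiset $Y$ of centers as integer measures. Bipartite matching is integral, so the best assignment to $Y$ costs $\sum_iT(G_i,Y)$ and can be found in polynomial time.

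The natural relaxation minimizes $\sum_{p,f}x_{pf}\ell(p,f)$ over $x,y\ge0$ subject to
\begin{equation}\label{eq:lp}
\sum_fy_f=k,\qquad \sum_fx_{pf}=1\ \ \forall p,\qquad \sum_{p\in G_i}x_{pf}\le y_f\ \ \forall i,f .
\end{equation}

A family of sets is \emph{laminar} if any two members are disjoint or nested. The incidence matrix of a union of two laminar families is totally unimodular \cite[Theorem 41.11]{Sch}.

\section{Reduction to a Sparse Set of Centers}\label{sec:sparse}

We first gather the fractional centers at points that each hold at least half a center. Given measures $\mu_i$ on a set $V$ and a subset $C\subseteq V$, let $\psi_{i,C}$ be the function with
\[
\psi_{i,C}(m)=(\mu_i(C)-m)^+\quad\text{for integers } m
\]
that is linear between consecutive integers. It is the shortage of color $i$ in $C$ when $C$ receives $m$ centers. We write $\delta(C)$ for the set of pairs in $V$ with exactly one end in $C$.

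\begin{lemma}\label{lem:sparse}
Let $(x,y)$ satisfy \eqref{eq:lp} with cost $L$, and let $N=2\Delta+2$. In polynomial time we can find a set $V\subseteq F$ with positive pairwise distances, measures $\hy,\mu_1,\dots,\mu_n$ on $V$, and weights $w_e\ge0$ on the pairs of $V$, such that:
\begin{itemize}
\item[(A1)] $\hy(V)=k$, $\hy_v\ge1/2$ for all $v$, and $\mu_i\le\hy$ for all $i$;
\item[(A2)] $\sum_iT(G_i,\mu_i)=O(L)$ and $\sum_ew_e\ell_e=O(L)$;
\item[(A3)] $\sum_i\psi_{i,C}(\hy(C))\le w(\delta(C))$ for all $C\subseteq V$;
\item[(A4)] $\mu_i(U)\le\hy(U)-1$ for all $i$ and all $U\subseteq V$ with $|U|\ge N$.
\end{itemize}
\end{lemma}

\begin{proof}
For a point $a$, let $r(a)$ be the least radius of a closed ball around $a$ with $y$-mass at least $1/2$. Then $|r(a)-r(b)|\le d(a,b)$. Since $x_{pf}\le y_f$, at least half of each input point $p$ is sent a distance of at least $r(p)$. Hence $\sum_pr(p)^z\le2L$.

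Scan $F$ by nondecreasing $r$. Add $f$ to $V$ if $d(f,v)>2r(f)$ for all $v$ added earlier. Let $c(a)$ be the point of $V$ nearest to $a$, with ties broken by a fixed order. Define
\[
\hy_v=\sum_{f:\,c(f)=v}y_f,\qquad
\mu_i(v)=\sum_{p\in G_i}\ \sum_{f:\,c(f)=v}x_{pf},\qquad
w_{uv}=\sum_{(p,f):\,\{c(p),c(f)\}=\{u,v\}}x_{pf}.
\]
Distinct $v,v'\in V$ satisfy $d(v,v')>2\max\{r(v),r(v')\}$. So the ball of radius $r(v)$ around $v$ is mapped to $v$, and (A1) follows.

We have $d(f,c(f))\le2r(f)$ for all $f\in F$. Therefore
\[
d(p,c(f))\le3d(p,f)+2r(p),\qquad d(c(p),c(f))\le2d(p,c(f)).
\]
Taking $z$-th powers and summing with weights $x_{pf}$ gives (A2).

For (A3), fix $i$ and $C$. Let $a$ be the number of $p\in G_i$ with $c(p)\in C$. Let $\mathrm{out}_i$ be the sum of $x_{pf}$ over $p\in G_i$ and $f$ with $c(p)\in C$ and $c(f)\notin C$. Define $\mathrm{in}_i$ in the same way with $c(p)\notin C$ and $c(f)\in C$. Then $\mu_i(C)=a-\mathrm{out}_i+\mathrm{in}_i$, so $\psi_{i,C}(m)\le\mathrm{in}_i+(a-m)^+$ for integers $m$. The right side is linear between consecutive integers, because $a$ is an integer. So the inequality holds for all real $m$. Also $a-\mathrm{out}_i\le\mu_i(C)\le\hy(C)$. Thus $\psi_{i,C}(\hy(C))\le\mathrm{in}_i+\mathrm{out}_i$, and these bounds sum to $w(\delta(C))$.

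Finally, $|U|\ge N$ implies $\hy(U)\ge\Delta+1\ge\mu_i(U)+1$.
\qed
\end{proof}

\section{Approximation Algorithm}

We present two standalone tools, then the algorithm, and then its analysis.

\subsection{Relay Lemma}

A \emph{walk} is a sequence of points $v_0,\dots,v_m$ with $m\ge1$, where repetitions are allowed. It carries a nonnegative volume, and its cost is the volume times $\sum_j\ell(v_{j-1},v_j)$. For $z>1$ this can be much less than the cost of moving the volume directly from $v_0$ to $v_m$. The next lemma achieves the smaller cost when the interior points have enough centers.

\begin{lemma}[Relay Lemma]\label{lem:relay}
Consider finitely many walks of total cost $\Lambda$. Let $\mu$, $\nu$ and $\iota$ be the measures of their first points, last points and interior points, counted with volume and multiplicity. If $\nu\le Y$ and $\iota\le KY$ for some $K\ge1$, then
\[
T(\mu,Y)\le(2z)^zK^{z-1}\Lambda .
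\]
\end{lemma}

\begin{proof}
For $0\le s\le1$ put $\mu^s=Y+(1-s)(\mu-\nu)$. Since $\nu\le Y$, we have $\mu^s\ge(1-s)\mu+sY$.

Suppose that $s'=s(1+1/K)\le1$. Perform all steps of all walks at once, each with $s/K$ times its volume. The mass that leaves is $(s/K)(\mu+\iota)$. It is available in $\mu^s$, because $s/K=s'-s\le1-s$ and $(s/K)\iota\le sY$. The mass that arrives is $(s/K)(\nu+\iota)$, so the result is $\mu^{s'}$. Hence $W(\mu^s,\mu^{s'})\le(s\Lambda/K)^{1/z}$.

Apply this with $s=(1+1/K)^{-j}$ for $j=1,2,\dots$. We have $\mu^1=Y$ and $\mu\le\mu^0$, and $W(\mu^0,\mu^s)\to0$ as $s\to0$. By \eqref{eq:tri},
\[
W(\mu,Y)\le\frac{(\Lambda/K)^{1/z}}{(1+1/K)^{1/z}-1}\le2zK(\Lambda/K)^{1/z}.
\]
The last step uses $(1+1/K)^{1/z}-1\ge\ln(1+1/K)/z\ge1/(2zK)$.
\qed
\end{proof}

\subsection{Routing Hierarchy}

Regard $V$ as a complete graph with edge lengths $\ell$.

\begin{definition}[Routing hierarchy]
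A routing hierarchy is a rooted forest whose nodes are nonempty subsets of $V$, called \emph{regions}. The same set may occur more than once. The roots partition $V$, the children of a region partition it, and the leaves are singletons. Each region $S$ has a \emph{port} $q(S)\in V$, with $q(\{v\})=v$ at the leaves. Each non-leaf region also has a \emph{scale} $t(S)>0$ and a tree $R(S)$ on a subset of $V$. This tree is rooted at $q(S)$ and contains the ports of all children of $S$.
\end{definition}

\begin{lemma}[Hierarchy Lemma]\label{lem:hier}
Given weights $w\ge0$ and an integer $N\ge2$, we can construct in polynomial time a routing hierarchy such that:
\begin{itemize}
\item[(H1)] every non-leaf child of $S$ has scale at most $t(S)/2$, and every path to the root in $R(S)$ has length $O(t(S))$;
\item[(H2)] every $v\in V$ is a non-root vertex of at most $J=O(\log N)$ trees $R(S)$;
\item[(H3)] every root region equals $V$ or has at least $N$ vertices;
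\item[(H4)] $\displaystyle\sum_St(S)\sum_{C\text{ child of }S,\ |C|<N}w(\delta(C))=O(\log N)\sum_ew_e\ell_e$.
\end{itemize}
\end{lemma}

The proof is in the Appendix. Note that no bound involves $|V|$ or the ratio between the largest and smallest distances.

We glue the trees into one rooted forest $\mathcal T$. It has a node $(S,v)$ for each vertex $v$ of each $R(S)$, and a node $(\{v\},v)$ for each leaf region. The \emph{label} of $(S,v)$ is $v$. The nodes of a region $S$ are joined as in $R(S)$. For each child $C$ of $S$, the node $(C,q(C))$ is made a child of $(S,q(C))$. The length of an edge is the $\ell$-length between its labels.

For a node $\alpha$, let $U_\alpha$ be the set of $v$ such that $(\{v\},v)$ lies in the subtree of $\alpha$. These sets, together with $V$, form a laminar family $\mathcal L$. It contains every region, because $U_{(C,q(C))}=C$.

\subsection{The Algorithm}

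\noindent\textbf{Algorithm overview:} We round $\hy$ so that its mass in each set of $\mathcal L$ goes to the floor or the ceiling. This lets every color reach its centers along $\mathcal T$ with bounded congestion. We impose the same rule on a family of close pairs, so that there is a center near every vertex to serve as a relay.

\medskip
\noindent\textbf{Algorithm Chromatic-Rounding}
\begin{enumerate}
\item Solve \eqref{eq:lp}, and let $L\le\OPT$ be its value. Apply Lemma~\ref{lem:sparse}.
\item Apply Lemma~\ref{lem:hier} to $V$, $w$ and $N$, and form $\mathcal L$.
\item Repeatedly pair the two closest unpaired vertices of $V$, until at most one is left. Let $\mathcal P$ be the family of pairs.
\item Let $\mathcal Q$ be the polytope of all $Y\in\mathbb R^V$ with
\[
\lfloor\hy(U)\rfloor\le Y(U)\le\lceil\hy(U)\rceil\qquad\text{for all }U\in\mathcal L\cup\mathcal P .
\]
Find a vertex $Y$ of $\mathcal Q$ that minimizes $\sum_i\Gamma_i(Y)$, where
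\[
\Gamma_i(Y)=\sum_St(S)\sum_{C\text{ child of }S}\psi_{i,C}(Y(C)).
\]
\item Open $Y_v$ centers at each $v$. Assign each class by a minimum cost matching.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every fixed integer $z\ge1$, Algorithm Chromatic-Rounding runs in polynomial time and returns a chromatic clustering with $k$ centers and cost $O(\log^z(\Delta+1))\cdot\OPT$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

The theorem follows from the next two lemmas.

\begin{lemma}\label{lem:round}
The vector $Y$ is a nonnegative integer vector with $Y(V)=k$, and $\sum_i\Gamma_i(Y)=O(\log N)\,L$.
\end{lemma}

\begin{proof}
The families $\mathcal L$ and $\mathcal P$ are laminar, so $\mathcal Q$ has integer vertices. The family $\mathcal L$ contains $V$ and all singletons, so $Y(V)=k$ and $Y\ge0$.

On $\mathcal Q$, each $Y(C)$ stays between two consecutive integers. So $\Gamma_i$ is affine on $\mathcal Q$, and Step 4 is a linear program. Since $\hy\in\mathcal Q$, we get $\sum_i\Gamma_i(Y)\le\sum_i\Gamma_i(\hy)$. If $|C|\ge N$, then $\lfloor\hy(C)\rfloor\ge\mu_i(C)$ by (A4), so $\psi_{i,C}(\hy(C))=0$. The other terms sum to $O(\log N)L$ by (A3), (H4) and (A2).
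\qed
\end{proof}

\begin{lemma}\label{lem:route}
For every color $i$, $T(\mu_i,Y)=O(\log^{z-1}N)\,\Gamma_i(Y)$.
\end{lemma}

\begin{proof}
If $|V|=1$, then $\mu_i\le\hy=Y$ and there is nothing to prove. Assume $|V|\ge2$ and write $\mu=\mu_i$.

\medskip
\noindent\textbf{Matching along $\mathcal T$.} Place demand $\mu_v$ and capacity $Y_v$ at the node $(\{v\},v)$, and process $\mathcal T$ from the bottom up. Each node matches as much as possible of the demand and capacity that it holds or receives from its children. If demand is left, the node passes all of it to its parent. If capacity is left, the node passes up to $2$ units and discards the rest. Let $b_\alpha$ be the amount that $\alpha$ passes, with capacity counted as positive and demand as negative.

Put $\eta_\alpha=Y(U_\alpha)-\hy(U_\alpha)$ and $\sigma_\alpha=\hy(U_\alpha)-\mu(U_\alpha)$. Then $|\eta_\alpha|<1$ and $\sigma_\alpha\ge0$. We claim that
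\begin{equation}\label{eq:b}
b_\alpha\ge\eta_\alpha+\min\{1,\sigma_\alpha\}.
\end{equation}
The right side is less than $2$, so it suffices to check this before capacity is discarded. At $(\{v\},v)$ the balance is $\eta_\alpha+\sigma_\alpha$. At any other node it is the sum of the children's values. The claim follows by induction, since $\eta$ and $\sigma$ are additive and $\min\{1,\cdot\}$ is subadditive.

Inequality \eqref{eq:b} has three consequences.
\begin{itemize}
\item We have $-1<b_\alpha\le2$.
\item The demand passed by $\alpha$ is at most $(\mu(U_\alpha)-Y(U_\alpha))^+$. Indeed, $b_\alpha>0$ if $\sigma_\alpha\ge1$, and otherwise $b_\alpha\ge Y(U_\alpha)-\mu(U_\alpha)$.
\item No demand is left at a root. There, $\eta_\alpha=0$ or $\sigma_\alpha\ge1$, by (H3) and (A4).
\end{itemize}

Thus all of $\mu$ is matched to a measure $\nu\le Y$. Each matched portion defines a path in $\mathcal T$. The path climbs from the demand to the node where the match was made, its \emph{top}, and then descends to the capacity. Each edge of $\mathcal T$ lies on paths of total volume at most $2$.

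Consider the paths whose top is a node of a non-leaf region $S$. Their demand came up from the children of $S$, so their total volume is at most $\sum_C(\mu(C)-Y(C))^+$, where $C$ ranges over these children. Each has length $O(t(S))$ by (H1). The remaining paths have length zero. So the total of volume times length is $O(\Gamma_i(Y))$.

\medskip
\noindent\textbf{A center near each vertex.} Let $s(v)$ be the distance from $v$ to a nearest other vertex of $V$, and fix such a neighbor for each $v$. For each $u$, list the vertices whose chosen neighbor is $u$ as $v_1,v_2,\dots$, by nondecreasing distance from $u$. Set $\pi(v_1)=u$ and $\pi(v_j)=v_{j-1}$ for $j>1$. Then $\pi(v)\ne v$ and $d(v,\pi(v))\le2s(v)$. Each vertex has at most two preimages under $\pi$.

By the greedy rule of Step 3, one of $v$ and $\pi(v)$ belongs to a pair whose two ends are at distance at most $d(v,\pi(v))$. That pair has $\hy$-mass at least $1$, so it contains a vertex $\kappa(v)$ with $Y_{\kappa(v)}\ge1$. We have $d(v,\kappa(v))\le4s(v)$. Each pair is used by at most six vertices, namely its two ends and their preimages.

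\medskip
\noindent\textbf{From paths to walks.} Write down the labels along a path, merging each run of equal consecutive labels into one entry. If only one entry $v$ remains, use the walk $v,v$. Otherwise, modify the sequence in two ways. Delete the entry whose run contains the top, if it is an interior entry. Replace every other interior entry $v$ by $\kappa(v)$.

The deletion merges two steps. A replacement moves $v$ by at most $4s(v)$, which is at most four times the distance from $v$ to an adjacent entry of the original sequence. So the cost grows by only a constant factor, and the walks have total cost $\Lambda=O(\Gamma_i(Y))$.

Now consider an interior entry $v$ whose run does not contain the top. The path joins the highest node $(S,v)$ of this run to its parent, which has a different label. So $v$ is a non-root vertex of $R(S)$. By (H2) there are at most $J$ such nodes with label $v$, and the parent edge of each carries volume at most $2$. Hence these entries have total volume at most $2J$ for each $v$. After applying $\kappa$, the interior measure satisfies $\iota\le12J\cdot Y$.

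The Relay Lemma with $K=12J$ completes the proof.
\qed
\end{proof}

By \eqref{eq:tri}, (A2), and Lemmas~\ref{lem:round} and~\ref{lem:route},
\[
\sum_iT(G_i,Y)\le2^{z-1}\sum_i\bigl(T(G_i,\mu_i)+T(\mu_i,Y)\bigr)=O(\log^zN)\,L .
\]
Since $N=2\Delta+2$ and $L\le\OPT$, this is the claimed ratio.

\medskip
\noindent\textbf{Running time:} The hierarchy has polynomial size. Apart from building it, the algorithm solves two linear programs of polynomial size, performs two greedy scans, and computes $n$ matchings. This proves Theorem~\ref{thm:main}.
\qed

\section{Extension to Color Capacities and Extra Centers}

Suppose now that each center may take up to $u_i$ points of $G_i$, where $u_i$ is a positive integer. Redefine $\Delta=\max_i\lceil|G_i|/u_i\rceil$, so that the instance is feasible exactly when $\Delta\le k$.

\begin{theorem}\label{thm:ext}
For every fixed integer $z\ge1$, clustering with color capacities has a deterministic polynomial time $O(\log^z(\Delta+1))$-approximation. For $0<\epsilon\le1$, a solution with at most $(1+\epsilon)k$ centers and cost $O(\log^z(2/\epsilon))\cdot\OPT$ can also be found in deterministic polynomial time. Neither solution violates a capacity.
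\end{theorem}

For a single color, the second bound is due to \cite{CMD}.

\begin{proof}
\textbf{Capacities.} Replace the last constraint of \eqref{eq:lp} by $x_{pf}\le y_f$ and $\sum_{p\in G_i}x_{pf}\le u_iy_f$. Let $h_a$ be the piecewise linear interpolation of $m\mapsto(a-m)^+$ on the integers. It is the maximum of at most three affine functions. Every integral solution satisfies
\begin{equation}\label{eq:rect}
\frac1{u_i}\sum_{p\in A}\sum_{f\notin B}x_{pf}\ \ge\ h_{|A|/u_i}(y(B))\qquad\text{for all }i,\ A\subseteq G_i,\ B\subseteq F .
\end{equation}
These are Li's rectangle inequalities \cite{Li}, written once for each color.

Give each point of $G_i$ mass $1/u_i$, and give color $i$ weight $u_i$ in every sum over colors. Accordingly, divide $\mu_i$, $\mathrm{in}_i$, $\mathrm{out}_i$ and $a$ by $u_i$ in the proof of Lemma~\ref{lem:sparse}, and leave $w$ unchanged. The proofs of (A1), (A2) and (A4) still apply. For (A3) we obtain $\psi_{i,C}(\hy(C))\le\mathrm{in}_i+h_a(\hy(C))$. This is at most $\mathrm{in}_i+\mathrm{out}_i$, provided that \eqref{eq:rect} holds for
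\[
A=\{p\in G_i:c(p)\in C\},\qquad B=\{f\in F:c(f)\in C\}.
\]
The analysis uses (A3) only for the regions of the hierarchy, so we can check all the inequalities that it needs. Given $(x,y)$ of cost at most $L$, we therefore either find a violated inequality \eqref{eq:rect}, or find $Y$ with
\[
\sum_iu_i\,T(G_i/u_i,Y)=O(\log^zN)\,L .
\]
By integrality of transportation, the left side is the cost of the best feasible assignment to $Y$.

As in \cite{Li}, run the ellipsoid method with this procedure as the separation oracle, adding the constraint that the cost is at most $L$. It must return a rounding whenever $L\ge\OPT$. Trying $L=0$, and then doubling $L$ from the least positive value of $\ell$, proves the first claim.

\medskip
\noindent\textbf{Extra centers.} If $\epsilon k<1$, then $\Delta<1/\epsilon$ and the first claim suffices. Otherwise $k'=\lfloor(1+\epsilon)k\rfloor\ge(1+\epsilon/2)k$. After Step 1, multiply $\hy$ by $k'/k$ and set $N=\lceil4/\epsilon\rceil$. Then (A1) holds with $k'$ in place of $k$, and (A2) is unchanged. Property (A3) persists because $\psi_{i,C}$ is nonincreasing. A set of at least $N$ vertices gains mass at least $(\epsilon/2)(N/2)\ge1$, which gives (A4). The rest of the analysis uses only these four properties.
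\qed
\end{proof}

\section*{Appendix: Proof of Lemma~\ref{lem:hier}}

We cut $V$ into \emph{pieces} of fewer than $N$ vertices, decompose each piece recursively, and group the pieces into regions of at least $N$ vertices. All balls and diameters below refer to shortest paths with lengths $\ell$. For $H\subseteq V$, let $D_H$ be the shortest path metric that uses only vertices of $H$, and put $D=D_V$.

\subsection*{Carving}

View each edge $e$ inside $H$ as a segment of length $\ell_e$ and density $w_e$. Let $\vol_H(v,r)$ be the weighted length within distance $r$ of $v$. Thus $e=ab$ contributes
\[
w_e\min\{\ell_e,\ (r-D_H(v,a))^++(r-D_H(v,b))^+\}.
\]
Let $R$ be a positive function on $H$. Assume that the ball of radius $R(v)$ around any $v$ has fewer than $N$ vertices, and that each vertex $u$ of this ball has $R(u)\ge\frac78R(v)$.

One \emph{carving} chooses a center $v$ that maximizes $\vol_H(v,R(v)/2)$, and removes from $H$ a ball $B$ around $v$ of radius at most $R=R(v)$. Put
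\[
\lambda=\ln\frac{\vol_H(v,R)}{\vol_H(v,R/2)} .
\]
If the denominator is zero, then $v$ has no edge of positive weight in $H$; we take $B=\{v\}$ and $\lambda=0$.

\begin{claim}
We have $\lambda\le\ln(3N)$, and we can choose $B$ so that
\begin{equation}\label{eq:carve}
R\cdot w(\delta_H(B))\le2\lambda\sum_{e\subseteq H,\ e\cap B\ne\emptyset}w_e\min\{\ell_e,2R\},
\end{equation}
where $\delta_H(B)$ is the set of edges between $B$ and $H\setminus B$.
\end{claim}

\begin{proof}
Assume that the denominator is positive. For a vertex $u$ within distance $R$ of $v$,
\[
\sum_{e\subseteq H,\ e\ni u}w_e\min\{\ell_e,R\}\le\tfrac{16}7\vol_H(u,R(u)/2)\le\tfrac{16}7\vol_H(v,R/2).
\]
Summing over these vertices gives $\vol_H(v,R)\le3N\vol_H(v,R/2)$.

For almost every $r$, the derivative of $\vol_H(v,r)$ is at least the weight of the edges that leave the ball $B$ of radius $r$. Integrating the derivative of $\ln\vol_H(v,r)$ over $[R/2,R]$, we find a radius with $w(\delta_H(B))\le(2\lambda/R)\vol_H(v,r)$. This volume is at most the sum in \eqref{eq:carve}. There are at most $|H|$ distinct balls around $v$. We take one, with radius in $[R/2,R]$, that minimizes the ratio of $w(\delta_H(B))$ to that sum.
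\qed
\end{proof}

A ball contains the shortest paths to its center, so $B$ has $D_B$-diameter at most $2R$. We say that the carving \emph{charges} each edge its term on the right side of \eqref{eq:carve}.

\subsection*{Pieces and their descendants}

If $|V|<N$, then $V$ is the only piece and the only root, with scale $\max_e\ell_e$ if it is not a singleton.

Otherwise, let $\rho(v)>0$ be the least radius of a $D$-ball around $v$ with at least $N$ vertices. Then $|\rho(u)-\rho(v)|\le D(u,v)$. Carve $V$ with $R=\rho/8$ until it is empty. The removed balls are the pieces. A piece $Q$ with center $v$ gets scale $t(Q)=\rho(v)/4$. Every $u\in Q$ satisfies
\begin{equation}\label{eq:rho}
\tfrac78\rho(v)\le\rho(u)\le\tfrac98\rho(v),\qquad\text{and hence}\qquad t(Q)\le\tfrac27\rho(u).
\end{equation}

Singletons are leaves. To split any other region $S$, starting from the pieces, carve it with the constant radius $t(S)/16$ until it is empty. The removed balls are its children and get scale $t(S)/8$. So every such region has $D_S$-diameter at most $t(S)$. The recursion stops once the radius is below the shortest edge length, so its depth is polynomial in the input size.

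Fix an order on $V$. The port of a piece, or of a descendant of a piece, is its first vertex.

\medskip
\noindent\textbf{Trees inside a piece.} Let $S$ be a non-leaf region in a piece, and put $t=t(S)$ and $\theta=t/N^{z+1}$. Call a descendant of $S$ \emph{small} if it is a leaf or has scale at most $\theta$. The maximal small descendants partition $S$. Let $Z$ be the set of their ports. It contains $q(S)$ and the ports of all children of $S$. Let $R(S)$ be a shortest path tree of the complete graph on $Z$, rooted at $q(S)$.

Two vertices of a small descendant are joined by fewer than $N$ edges, each of length at most $\theta$. So the direct edge between them has length at most $(N\theta^{1/z})^z=t/N$. Take a shortest path in $S$ from a vertex of $Z$ to $q(S)$. It has fewer than $N$ edges and length at most $t$. Replace each of its vertices by the port of its maximal small descendant. This gives a walk in $Z$ of length at most $3^{z-1}(t+2t)$. So (H1) holds for $S$.

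Suppose that $v$ is a non-root vertex of $R(S)$. Let $S^*$ be the lowest region that contains $v$ and whose port is not $v$; it depends only on $v$. Then $S^*$ is $S$ or a descendant of $S$. It lies strictly above the maximal small descendant with port $v$, so $t(S^*)>\theta$. Hence
\[
t(S^*)\le t(S)<N^{z+1}t(S^*).
\]
Only $O(\log N)$ regions in the piece of $v$ contain $v$ and satisfy this. So (H2) holds for these trees.

\subsection*{Regions above the pieces}

This step is needed only if $|V|\ge N$. Scan $V$ by nondecreasing $\rho$. Make $v$ a \emph{hub} if $D(v,c)>4\rho(v)$ for all earlier hubs $c$. The \emph{cell} of a hub consists of the vertices for which it is the $D$-nearest hub, with ties broken by the fixed order. A cell contains every shortest path from its vertices to its hub.

For $u$ in the cell of $c$, put $h(u)=\rho(c)+D(u,c)$. We have $D(u,c)\le4\rho(u)$, and so $\rho(c)\le5\rho(u)$. Therefore
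\begin{equation}\label{eq:h}
\rho(u)\le h(u)\le9\rho(u).
\end{equation}

Fix a hub $c$ and put $t_a=3\cdot2^a\rho(c)$ for $a\ge0$. Let $S_a$ be the union of the pieces whose port $v$ is in the cell of $c$ and has $h(v)\le t_a$. The region $S_a$ has port $c$ and scale $t_a$. Its children are $S_{a-1}$, if $a\ge1$, and the pieces that it includes for the first time. The first $S_a$ that includes all pieces with port in the cell is a root.

\medskip
\noindent\textbf{Sizes.} Let $D(u,c)\le\rho(c)$. Then $\rho(u)\le2\rho(c)$. By \eqref{eq:rho}, the piece of $u$ has diameter at most $\frac47\rho(c)$, so its port is within distance $2\rho(c)$ of $c$. All other hubs are farther than $4\rho(c)$ from $c$. So this port is in the cell of $c$, and $u\in S_0$. Hence $|S_0|\ge N$, which proves (H3).

\medskip
\noindent\textbf{Scales.} Let $Q$ be a piece with port $v$ that is a child of $S_a$. Then $t_a/3\le h(v)\le t_a$. By \eqref{eq:rho} and \eqref{eq:h},
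\begin{equation}\label{eq:scale}
t(Q)\le t_a/2\qquad\text{and}\qquad t_a\le27\rho(v).
\end{equation}

\noindent\textbf{Trees.} Let $Z_a$ consist of $c$ and the vertices $u$ of its cell with
\[
t_a/(3N^z)\le h(u)\le t_a .
\]
This set contains the ports of the children of $S_a$. Let $R(S_a)$ be a shortest path tree of the complete graph on $Z_a$, rooted at $c$. Each $u\ne c$ lies in $O(\log N)$ of the sets $Z_a$. This completes the proof of (H2).

To bound the depth of $R(S_a)$, follow a $D$-shortest path from a vertex of $Z_a$ to $c$. Its length is at most $t_a$, and $h$ decreases along it. If it stays in $Z_a$, we are done. Otherwise, let $u$ be its first vertex outside $Z_a$, so that $M=h(u)<t_a/(3N^z)$.

For $M'=2^{-b}M$ with $b\ge0$, consider the vertices of the path with $h\in(M'/2,M']$. By \eqref{eq:h}, they have $\rho>M'/18$. So each of nine equal subintervals of this range contains fewer than $N$ of them. The path edge leaving any of them toward $c$ has length at most $M'$. The triangle inequality for $d$ now gives
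\[
d(u,c)\le\sum_{b\ge0}9N(2^{-b}M)^{1/z}=O(NM^{1/z}),
\]
so $\ell(u,c)=O(t_a)$. Joining the predecessor of $u$ directly to $c$ yields a path in $Z_a$ of length $O(t_a)$. This completes the proof of (H1).

\subsection*{The cut bound}

It remains to prove (H4). The regions above the pieces have at least $N$ vertices, so they do not occur as $C$ in the sum.

Consider an edge $e$. Suppose first that its ends lie in one piece and are separated when $S$ is split. Then $e$ contributes $O(t(S))\,w_e$, since the scales below $S$ decrease geometrically. Suppose instead that its ends lie in different pieces, and let $v$ be the center of the piece carved first. By \eqref{eq:rho}, \eqref{eq:scale} and the Lipschitz property of $\rho$, the edge contributes $O(\rho(v)+\ell_e)\,w_e$. So the left side of (H4) is
\[
O\Bigl(\sum_ew_e\ell_e+\sum_{\text{carvings}}R\cdot w(\delta_H(B))\Bigr).
\]
By \eqref{eq:carve}, it suffices to bound the total charge.

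While the pieces are formed, each edge is charged at most once, by at most $2\ln(3N)\,w_e\ell_e$.

Now fix a piece $Q$. Put $A=\sum_{e\subseteq Q}w_e\ell_e$, and for a region $S$ in $Q$ put
\[
m(S)=\sum_{e\subseteq S}w_e\min\{\ell_e,t(S)\}.
\]
Fix an edge $e\subseteq Q$ with $w_e>0$. Let $Q=Q_0,Q_1,\dots$ be the chain of regions that contain both of its ends. While $Q_j$ is split, $e$ is charged once, by at most $2\lambda_jw_e\min\{\ell_e,t(Q_j)\}$. Here $\lambda_j$ is the value of $\lambda$ in the carving that removes $e$. The indices with $t(Q_j)<\ell_e$ contribute $O(\log N)\,w_e\ell_e$ in total, by a geometric sum.

Let $s$ be the last index with $t(Q_s)\ge\ell_e$, if there is one. For $j\le s-2$, the carving that removes $e$ cuts $Q_{j+1}$ out of some $H\subseteq Q_j$, with $R=t(Q_j)/16$. Its center $v$ satisfies $\vol_H(v,R)\le m(Q_j)$. Also $R/2=2t(Q_{j+2})$, and $Q_{j+2}$ has diameter at most $t(Q_{j+2})$. So for any $u\in Q_{j+2}$, the choice of $v$ gives
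\[
\vol_H(v,R/2)\ge\vol_H(u,R/2)\ge m(Q_{j+2}).
\]
Thus $\lambda_j\le\ln(m(Q_j)/m(Q_{j+2}))$. We have $w_e\ell_e\le m(Q_j)\le A$ for all $j\le s$, so the sum telescopes to
\[
\sum_{j\le s}\lambda_j\le2\ln\frac A{w_e\ell_e}+2\ln(3N).
\]
Finally, $Q$ has fewer than $N^2$ edges. Concavity of the logarithm gives
\[
\sum_{e\subseteq Q,\ w_e>0}w_e\ell_e\ln\frac A{w_e\ell_e}\le2A\ln N .
\]
The total charge inside $Q$ is therefore $O(\log N)\,A$. Summing over the pieces proves (H4).
\qed

\end{document}
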